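# A Complete Calculus for Lagrangian Relations over Rings and Stabilizer Circuits in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Affine Lagrangian relations over a field have a complete graphical calculus, and over $\mathbb F_p$, for odd primes $p$, they coincide with stabilizer circuits modulo scalars. We remove the restriction to fields and to primes. We present affine Lagrangian relations by generators and equations over every commutative quasi-Frobenius ring. Among commutative Noetherian rings, these are exactly the ones over which such relations compose. The same argument gives a finite presentation of stabilizer circuits, with exact scalars, for qudits of every dimension $d\ge2$. Zero divisors are handled by one equation for each maximal ideal. Finally, we show that stabilizer circuits modulo scalars are equivalent to affine Lagrangian relations over $\mathbb Z/d$ if and only if $d$ is odd.

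---

Lagrangian relations describe linear mechanical systems, electrical networks and part of quantum theory. Comfort and Kissinger [1] gave generators for them over any field. They also proved that affine Lagrangian relations over $\mathbb F_p$, for $p$ an odd prime, are the $p$-dimensional stabilizer circuits modulo scalars. They asked for a complete set of equations, for an extension beyond fields, and for a treatment of scalars. Complete equations have since been found over fields [2] and for qudits of prime dimension [3, 4, 5, 6].

These results rest on Gaussian elimination, which breaks down in the presence of zero divisors. Over $R=\mathbb Z/p^2$, the Lagrangian submodule $pR\oplus pR$ is not free, so no symplectomorphism takes it to $R\oplus0$. The corresponding state $\sum_y|py\rangle$ can nevertheless be prepared by a postselected stabilizer circuit.

We show that one kind of equation removes this obstacle. Write $[\cdots]$ for the effect that imposes a linear condition, and $\sum_u$ for plugging in a white unit. For $R=\mathbb Z/d$ and a prime $p\mid d$, the equation is

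$$\Big[\tfrac dp\,x=0\Big]=\tfrac1p\sum_u\,[x=pu].$$

In Theorem 4.4 we prove that equations of this kind, together with elementary rules for spiders, phases, the Fourier transform and one-variable Gauss sums, are complete. This has three consequences.

- Theorem 4.6 presents affine Lagrangian relations over every commutative quasi-Frobenius ring. By Proposition 2.2, no other commutative Noetherian ring admits this category.
- Theorem 4.9 presents stabilizer circuits, scalars included, over every finite such ring. This covers all qudit dimensions, including prime powers and even numbers.
- Theorem 4.10 shows that the two theories agree modulo scalars exactly when the ring has odd order. For even order, stabilizer circuits have no faithful relational semantics at all.

Proposition 4.5 shows that the displayed equation cannot be dropped when $p^2\mid d$.

**Related work.** The closest results are the presentation over fields by Booth, Carette and Comfort [2] and the complete stabilizer ZX-calculi for qubits [3], qutrits [4] and odd primes [5, 6]. Unitary Clifford circuits have recently been axiomatized for odd primes [7]. Calculi for arbitrary matrices are complete in all dimensions [8], but their derivations may leave the stabilizer fragment. De Beaudrap and East [9] give sound stabilizer rewrites in every dimension. To our knowledge, no stabilizer calculus was known to be complete in a dimension divisible by the square of a prime.

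Our reduced form is the known description of stabilizer states by an affine map and a quadratic function [10]. Bauer and Lloyd [11] develop that description over abelian groups and contract tensors by a generalized Schur complement. Lemma 4.2 plays a similar role here, and is a version of stationary phase. What we add is that all such manipulations follow from a fixed list of local equations. Rewriting sums over paths is due to Amy [12], and Vilmart [13] proved a version complete for qubit Clifford maps. Over fields, Proposition 4.1 belongs to the theory of interacting Hopf algebras [14].

In odd dimensions, the phase-space description of states and unitaries is due to Gross [15], and operational equivalence with Spekkens' toy model to Catani and Browne [16]. That the qubit theory differs from the toy model is known [17].

## 1. Linear relations over rings

All rings are commutative and nonzero. Vectors are columns, and $M^\perp$ is the orthogonal complement of a submodule $M\subseteq R^n$ under the dot product.

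**Definition 1.1.** A ring $R$ is **quasi-Frobenius** if it is Noetherian and $\operatorname{Ann}\operatorname{Ann}I=I$ for every ideal $I$.

Examples are fields, $\mathbb Z/d$, Galois rings, $k[t]/(f)$ for nonconstant $f$, and group algebras of finite abelian groups over a field. Except in Definition 2.1 and Proposition 2.2, $R$ is quasi-Frobenius.

**Lemma 1.2** ([18, §15], [19])**.** *The ring $R$ has finite length, and $M^{\perp\perp}=M$ for every submodule $M\subseteq R^n$. If $R$ is finite, it has an additive character $\chi$ such that every additive character is $x\mapsto\chi(cx)$ for a unique $c\in R$.*

In particular, $\operatorname{im}A^T=(\ker A)^\perp$ for every matrix $A$. Since $\operatorname{Ann}$ is an order-reversing involution on ideals, the annihilator of a maximal ideal $\mathfrak m$ is a minimal ideal. For each $\mathfrak m$, fix a generator $s_{\mathfrak m}$ of $\operatorname{Ann}\mathfrak m$ and a vector $\mu_{\mathfrak m}\in R^{r}$ whose entries generate $\mathfrak m$.

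Recall the prop $\mathsf{cb}_R$ from [1, §1]. It is generated by a bicommutative bialgebra, with white comonoid (copy, delete) and grey monoid (add, zero), together with multiplication by each $a\in R$. It presents matrices over $R$ [20].

**Definition 1.3.** The prop $\mathsf f_R$ extends $\mathsf{cb}_R$ by:

- a constant $1:0\to1$, with equations saying that the white comonoid copies and deletes it;
- a white multiplication and unit, which form a special commutative Frobenius algebra with the white comonoid.

Each affine map $x\mapsto Cx+c$ gives a diagram of $\mathsf f_R$. This assignment is functorial, and these diagrams are homomorphisms of the white comonoid.

We write string diagrams using variables, as is usual in the presence of Frobenius structure [21]. The notation applies in any prop extending $\mathsf f_R$. An **effect** is a morphism $D:n\to0$, written $D(x)$ with $x=(x_1,\dots,x_n)$.

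- The **product** $D(x)D'(x)$ copies the inputs and applies $D\otimes D'$. Its unit $1$ deletes the inputs.
- The **substitution** $D(f(u))$ precomposes with an affine map $f$.
- The **sum** $\sum_yD(x,y)$ plugs white units into the wires $y$.
- The **bracket** $[x=y]$ is the white cap. For tuples, it is the product of the componentwise brackets.

Products are associative and commutative, and substitution distributes over them. Sums commute with each other, with substitution in other variables, and with factors that do not involve the summed variable. The spider theorem gives $[x=y]=[y=x]$ and

$$[x=x]=1,\qquad [x=y]\,D(x,u)=[x=y]\,D(y,u),\qquad \sum_y[y=x]\,D(y,u)=D(x,u).\tag{1}$$

Affine expressions may be substituted for the free variables of any derived equation.

**Lemma 1.4.**

1. *Two systems of affine equations have equal brackets if each equation of either system is a linear combination of those of the other.*
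2. *For affine $g$, we have $\sum_yD(y+g(u),u)=\sum_yD(y,u)$.*

*Proof.* By (1),
$$[x=y][x-y=0]=[x=y][0=0]=[x=y].$$
Also $[x-y=0][(x-y)+y=y]=[x-y=0][y=y]=[x-y=0]$. Thus $[x=y]=[x-y=0]$. Next, $[f=0][w\cdot f=0]=[f=0]$ for any vector $w$. So both brackets in part 1 equal their product.

For part 2, the left side is $\sum_{y,y'}[y'=y+g(u)]D(y',u)$. Rewrite the bracket as $[y=y'-g(u)]$ and sum over $y$. ∎

## 2. Lagrangian relations and quadratic phases

Give $R^n\oplus R^n$ the form $\omega((x,z),(x',z'))=x\cdot z'-z\cdot x'$. We call $x$ the position and $z$ the momentum.

**Definition 2.1.** A submodule is **Lagrangian** if it equals its $\omega$-orthogonal complement. A **Lagrangian relation** $n\to m$ is a Lagrangian submodule of $R^{2n}\oplus R^{2m}$, for the difference of the two forms. An **affine Lagrangian relation** is a coset of one, or the empty set.

Over any ring, an affine map $x\mapsto Cx+c$ has the affine Lagrangian **lift**

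$$\{((x,C^Tz),(Cx+c,z))\}.\tag{2}$$

**Proposition 2.2.** *If Lagrangian relations over a Noetherian ring $R$ are closed under relational composition, then $R$ is quasi-Frobenius.*

*Proof.* Let the entries of $\mu\in R^r$ generate an ideal $I$. Composing the Lagrangian state $R^r\oplus0$ with the lift of $u\mapsto\mu\cdot u$ gives $I\oplus\operatorname{Ann}I$. The $\omega$-complement of this submodule is $\operatorname{Ann}\operatorname{Ann}I\oplus\operatorname{Ann}I$. ∎

In particular, closure fails over every principal ideal domain that is not a field. The converse of the proposition is part of Theorem 4.6.

We treat relations and quantum circuits together. In each case we define an abelian group $\Gamma$ of invertible scalars and abelian groups $\mathcal Q_n$ of **phases** in $n$ variables, all written multiplicatively. A phase $q$ has a symmetric matrix $B$ called its **Hessian**. We put $\Phi=\{\varphi\in\mathcal Q_1:\varphi(0)=1\}$, and each $\varphi\in\Phi$ has a **Gauss sum** $g(\varphi)\in\Gamma\cup\{0\}$.

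**Definition 2.3 (relational case).** Let $\Gamma=\{1\}$. A phase $q$ is specified by its **gradient** $\nabla q(y)=By+b$, with $B$ symmetric. The product of phases adds gradients. Substituting $f(u)=Cu+c$ gives the phase $q(f(u))$ with gradient $C^T\nabla q(f(u))$.

For a polynomial $p$ of degree at most two, $\chi(p)$ denotes the phase whose gradient is the formal gradient of $p$. Put $g(\varphi)=1$ if $\nabla\varphi$ has a zero, and $g(\varphi)=0$ otherwise.

**Definition 2.4 (quantum case).** Let $R$ be finite, with $\chi$ as in Lemma 1.2. Let $\Phi$ consist of the functions $\varphi:R\to\mathbb C^\times$ such that
$$\varphi(x+y)=\varphi(x)\varphi(y)\chi(\beta xy)$$
for some $\beta\in R$, and put $g(\varphi)=\sum_t\varphi(t)$. The group $\Phi$ is finite, and its elements take values of modulus one.

Let $\Gamma_0$ be the group generated by these values, the nonzero Gauss sums, $\sqrt{|R|}$, and the numbers $|\mathfrak m|$. Fix a group $\Gamma_0\subseteq\Gamma\subseteq\mathbb C^\times$. A phase is a function $q:R^n\to\Gamma$ satisfying (3) below for some symmetric $B$, which is then unique. Products are pointwise, and substitution is composition.

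In both cases $\mathcal Q_0=\Gamma$, Hessians add under products, and substituting $Cu+c$ changes the Hessian to $C^TBC$. Moreover,

$$q(y+y')\,q(0)=q(y)\,q(y')\,\chi(y\cdot By').\tag{3}$$

Iterating, with $\varphi_i(t)=q(te_i)/q(0)\in\Phi$, gives

$$q(y)=q(0)\prod_i\varphi_i(y_i)\prod_{i<j}\chi(B_{ij}y_iy_j).\tag{4}$$

A phase with Hessian zero is $q(0)\chi(w\cdot y)$ for a unique $w$.

**Lemma 2.5.** *Let $\varphi\in\Phi$ have Hessian $\beta$, and let the entries of $\nu\in R^r$ generate $\operatorname{Ann}\beta$.*

1. *$g(\varphi)\neq0$ if and only if $\varphi(\nu\cdot u)=1$ in $\mathcal Q_r$.*
2. *There is $c\in R$ such that $\varphi(t)\chi(ct)$ has nonzero Gauss sum.*

*Proof.* In the relational case, write $\nabla\varphi(t)=\beta t+b$. This has a zero exactly when $b\in R\beta=\operatorname{Ann}\operatorname{Ann}\beta$, that is, when $b\nu=0$. The gradient of $\varphi(\nu\cdot u)$ is $b\nu$.

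In the quantum case,
$$|g(\varphi)|^2=\sum_{t,y}\varphi(t)\chi(\beta ty)=|R|\sum_{t\in\operatorname{Ann}\beta}\varphi(t),$$
and $\varphi$ restricts to a character of $\operatorname{Ann}\beta$. This proves part 1.

The phase $\varphi(\nu\cdot u)$ has Hessian zero, so it equals $\chi(w\cdot u)$ for some $w$. If $\nu\cdot u_0=0$, substituting $u=tu_0$ shows that $w\cdot u_0=0$. Hence $w\in(R\nu)^{\perp\perp}=R\nu$. Choose $c$ with $w=-c\nu$ and apply part 1. ∎

## 3. Generators and equations

Let $\mathbf 1$ be the trivial phase. In the quantum case put $\delta=|R|$ and $\kappa_{\mathfrak m}=|\mathfrak m|/|R|^r$, where $r$ is the number of entries of $\mu_{\mathfrak m}$. In the relational case put $\delta=\kappa_{\mathfrak m}=1$. In both cases $\delta=g(\mathbf 1)$.

**Definition 3.1.** The prop $\mathsf T$ extends $\mathsf f_R$ by scalars $\langle\lambda\rangle$ for $\lambda\in\Gamma\cup\{0\}$, effects $\langle\varphi\rangle:1\to0$ for $\varphi\in\Phi$, and an effect $h:2\to0$. We impose the following equations, where $x,x',y$ are single wires, $a\in R$, $\beta$ is the Hessian of $\varphi$, and $\mathfrak m$ ranges over the maximal ideals.

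$$\begin{array}{ll}
\text{(S)}&\langle1\rangle=1,\qquad\langle\lambda\rangle\langle\lambda'\rangle=\langle\lambda\lambda'\rangle\\[2pt]
\text{(Z)}&\langle0\rangle[x=0]=\langle0\rangle\\[2pt]
\text{(P1)}&\langle\mathbf 1\rangle(x)=1,\qquad\langle\varphi\rangle(x)\,\langle\varphi'\rangle(x)=\langle\varphi\varphi'\rangle(x)\\[2pt]
\text{(P2)}&\langle\varphi\rangle(ax)=\langle\varphi(at)\rangle(x),\qquad\langle\varphi\rangle(1)=\langle\varphi(1)\rangle\\[2pt]
\text{(P3)}&\langle\varphi\rangle(x+y)=\langle\varphi\rangle(x)\,\langle\varphi\rangle(y)\,h(\beta x,y)\\[2pt]
\text{(H1)}&h(ax,y)=h(ay,x),\qquad h(x+x',y)=h(x,y)\,h(x',y)\\[2pt]
\text{(H2)}&h(ax,x)=\langle\chi(at^2)\rangle(x),\qquad h(x,1)=\langle\chi(t)\rangle(x)\\[2pt]
\text{(F)}&\sum_yh(x,y)=\langle\delta\rangle[x=0]\\[2pt]
\text{(G)}&\sum_y\langle\varphi\rangle(y)=\langle g(\varphi)\rangle\\[2pt]
(\mathrm A_{\mathfrak m})&[s_{\mathfrak m}x=0]=\langle\kappa_{\mathfrak m}\rangle\sum_u[x=\mu_{\mathfrak m}\cdot u]
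\end{array}$$

Here $t$ is the variable of a phase in $\Phi$. We call this prop $\mathsf{alr}_R$ in the relational case and $\mathsf{zx}_R$ in the quantum case.

Over a field, $(\mathrm A_{\mathfrak m})$ is vacuous: take $s_{\mathfrak m}=1$ and $r=0$.

In the quantum case, the interpretation $[\![-]\!]$ sends a wire to $\mathbb C^R$. An affine map $f$ acts by $|x\rangle\mapsto|f(x)\rangle$, and white spiders are those of the standard basis. The effects $\langle\varphi\rangle$ and $h$ are the functions $\varphi(x)$ and $\chi(xy)$, and $\langle\lambda\rangle$ is $\lambda$. The variable notation then has its literal meaning.

In the relational case, a wire is sent to the set $R^2$, and diagrams are sent to relations. Affine maps go to their lifts (2). A white spider equates all positions, and equates total incoming with total outgoing momentum. The effects $\langle\varphi\rangle$ and $h$ are the graphs of $\nabla\varphi$ and $\nabla\chi(xy)$. The scalar $\langle1\rangle$ is nonempty and $\langle0\rangle$ is empty. Thus:

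- a product of effects adds momenta at equal positions;
- $\sum_y$ requires the momentum of $y$ to vanish, and then forgets $y$;
- $[Cx+c=0]$ denotes $\{(x,C^Tw):Cx+c=0,\ w\text{ arbitrary}\}$.

**Lemma 3.2.** *Both interpretations satisfy the equations.*

*Proof.* The equations of $\mathsf f_R$ hold because affine maps are interpreted functorially and the white spiders are special commutative Frobenius algebras. Equations (S) and (Z) are immediate. Equations (P1)–(H2) are identities between phases, and interpreting a phase as a function, or as the graph of its gradient, respects products and substitution. Equation (G) is the definition of $g$.

Equation (F) is orthogonality of characters in the quantum case, and both sides denote $0\oplus R$ in the relational case. Both sides of $(\mathrm A_{\mathfrak m})$ denote the indicator function of $\mathfrak m$ in the quantum case, and $\mathfrak m\oplus\operatorname{Ann}\mathfrak m$ in the relational case. ∎

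For $q\in\mathcal Q_n$, let $e(q)$ be the diagram suggested by (4):
$$e(q)=\langle q(0)\rangle\prod_i\langle\varphi_i\rangle(y_i)\prod_{i<j}h(B_{ij}y_i,y_j).$$
Its interpretation is $q$, or the graph of $\nabla q$, and so determines $q$.

**Lemma 3.3.** *In $\mathsf T$, we have $e(\mathbf 1)=1$, $e(qq')=e(q)e(q')$, and $e(q\circ f)=e(q)\circ f$ for affine $f$.*

*Proof.* Equation (P3) for $\varphi=\mathbf 1$ gives $h(0,y)=1$. By (H1), $h$ is symmetric and biadditive, and $h(ax,a'y)=h(aa'x,y)$. Together with (S) and (P1), this gives the first two claims.

The diagram $e(q)\circ f$ is a product of a scalar and effects $\langle\varphi\rangle(\ell)$ and $h(\ell,\ell')$, where $\ell,\ell'$ are affine forms in variables $u_i$. Expand using (P3) and (H1). The resulting factors are $\langle\varphi\rangle(av)$ and $h(av,v')$, where each of $v,v'$ is a variable or the constant $1$.

By (P2), (H1) and (H2), each factor equals a scalar, some $\langle\varphi'\rangle(u_i)$, or some $h(au_i,u_j)$ with $i<j$. Each of these is $e$ of a phase. So $e(q)\circ f=e(q')$ for some $q'$, and soundness forces $q'=q\circ f$. ∎

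We now write $q$ for $e(q)$ and use identities between phases freely inside diagrams. We write $D\approx D'$ if $D=\langle\lambda\rangle D'$ holds in $\mathsf T$ for some $\lambda\in\Gamma$. This is an equivalence relation, compatible with products, sums and substitution. Since $\sum_y1=\langle\delta\rangle$ by (G), Lemma 1.4 gives

$$\sum_yE(y)\approx\sum_{y,y'}E(y+Cy'+y_0)\tag{5}$$

for any matrix $C$ and vector $y_0$. The effect $E$ may have other free variables.

Bending outputs with the white cap turns a morphism $f:n\to m$ into an effect $\hat f(x,y)$. This is a bijection, in the syntax and in both semantics, and it commutes with $[\![-]\!]$. It therefore suffices to study effects.

**Definition 3.4.** A **path sum** is an effect of the form
$$P(A,a,q)=\sum_y[x=Ay+a]\,q(y).$$

**Lemma 3.5.** *Every effect equals $\langle0\rangle$ or a path sum. Moreover, $\langle0\rangle D=\langle0\rangle$ for every effect $D$, and $[c=0]=\langle0\rangle$ for every nonzero $c\in R$.*

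*Proof.* Bending turns a composite into $\sum_y\hat f(x,y)\hat g(y,w)$ and a tensor product into a product. It turns each generator, identity or symmetry into a product of brackets, phases and scalars. By (F), each bracket satisfies $[\ell=0]\approx\sum_w\chi(w\ell)$. Hence every effect equals $\langle\lambda\rangle\sum_yq(x,y)$ for some $\lambda\in\Gamma\cup\{0\}$.

If $\lambda\ne0$, this is the path sum $\sum_{x',y}[x=x']\,(\lambda q)(x',y)$. To handle $\lambda=0$, use (Z) and (1):
$$\langle0\rangle q(x,y)=\langle0\rangle[x=0][y=0]\,q(0)=\langle0\rangle.$$
Summing over $y$ preserves $\langle0\rangle$. This proves the first two claims.

Finally, for $c\neq0$ we have $[c=0]\approx\sum_y\chi(cy)=\langle0\rangle$, by (F), (G) and Lemma 2.5. ∎

## 4. Completeness

We first show that the equations $(\mathrm A_{\mathfrak m})$ suffice to solve every linear system.

**Proposition 4.1.** *If $Ax=c$ has no solution, then $[Ax=c]=\langle0\rangle$. If $x_0$ is a solution and $\operatorname{im}N=\ker A$, then*
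$$[Ax=c]\approx\sum_t[x=x_0+Nt].$$

*Proof.* Suppose there is no solution. Then $c\notin\operatorname{im}A=(\ker A^T)^\perp$, so some $w$ has $A^Tw=0$ and $w\cdot c\neq0$. By Lemmas 1.4 and 3.5,
$$[Ax=c]=[Ax=c][w\cdot c=0]=\langle0\rangle.$$

Otherwise, substituting $x-x_0$ reduces us to $c=x_0=0$. Put $M=\ker A\subseteq R^n$. The left side depends only on $M$, by Lemma 1.4, since the rows of $A$ span $M^\perp$. Up to $\approx$, so does the right side: if $N_1$ and $N_2$ both have image $M$, then (5) relates both sums to $\sum_{t_1,t_2}[x=N_1t_1+N_2t_2]$.

We induct on the length of $R^n/M$. If $M=R^n$, take $A=0$ and $N$ the identity, so that both sides are $1$.

Otherwise choose $M'\supset M$ with $M'/M$ simple, say isomorphic to $R/\mathfrak m$. Write $M'=\ker A'=\operatorname{im}N'$, using Lemma 1.2. Let $\alpha$ be a row of $A$ that does not vanish on $M'$. Then $M=M'\cap\ker\alpha$. By the induction hypothesis,
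$$[Ax=0]=[A'x=0][\alpha x=0]\approx\sum_t[x=N't][\alpha N't=0].$$

The entries of the row $\alpha N'$ generate the ideal $\alpha(M')\cong R/\mathfrak m$. This ideal must be $\operatorname{Ann}\mathfrak m=Rs_{\mathfrak m}$, and any nonzero entry generates it. Reorder the columns of $N'$ so that the first entry $\sigma$ is nonzero. Writing $t=(t_1,t')$, we then have $\alpha N't=\sigma(t_1+w\cdot t')$ for some $w$. By Lemma 1.4 and $(\mathrm A_{\mathfrak m})$,
$$[\alpha N't=0]=[s_{\mathfrak m}(t_1+w\cdot t')=0]\approx\sum_u[t_1=\mu_{\mathfrak m}\cdot u-w\cdot t'].$$

Summing over $t_1$ gives
$$[Ax=0]\approx\sum_{u,t'}\big[x=N'(\mu_{\mathfrak m}\cdot u-w\cdot t',\ t')\big].$$
Since $\operatorname{Ann}\sigma=\mathfrak m$, the linear map in this bracket has image $\{N't:\alpha N't=0\}=M$. ∎

The next lemma replaces pivoting and local complementation. It does not require any element of $R$ to be invertible.

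**Lemma 4.2 (Stationary phase).** *Let $q$ have Hessian $B$, and let $v\in\ker A$. Put $\varphi(t)=q(tv)/q(0)$, and choose $c$ so that $\psi(t)=\varphi(t)\chi(ct)$ has nonzero Gauss sum. Then*
$$P(A,a,q)\approx\sum_y[x=Ay+a]\,q(y)\,[v\cdot By=c].$$

*Proof.* Put $E(y)=[x=Ay+a]\,q(y)$ and $\ell(y)=v\cdot By-c$. The Hessian of $\psi$ is $\beta=v\cdot Bv$. Let the entries of $\nu$ generate $\operatorname{Ann}\beta$, so that $\psi(\nu\cdot u)=1$ by Lemma 2.5. From (3) and $Av=0$ we obtain

$$E(y+tv)=E(y)\,\psi(t)\,\chi(t\ell(y)),\qquad\ell(y-tv)=\ell(y)-\beta t.\tag{6}$$

Therefore
$$\begin{aligned}
\sum_yE(y)[\ell(y)=0]
&\approx\sum_{y,t}E(y)\,\psi(t)\,[\ell(y)=0]&&\text{by (G)}\\
&=\sum_{y,t}E(y+tv)\,[\ell(y)=0]&&\text{by (6) and (1)}\\
&=\sum_{y,t}E(y)\,[\ell(y)=\beta t]&&\text{by Lemma 1.4 and (6)}\\
&\approx\sum_yE(y)\,[\ell(y)\,\nu=0]&&\text{by Proposition 4.1}\\
&\approx\sum_{y,u}E(y)\,\chi\big((\nu\cdot u)\,\ell(y)\big)&&\text{by (F)}\\
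&=\sum_{y,u}E\big(y+(\nu\cdot u)v\big)&&\text{by (6) and }\psi(\nu\cdot u)=1\\
&\approx\sum_yE(y)&&\text{by (5).}
\end{aligned}$$
In the fourth line, we used that the column matrix $\nu$ has kernel $\operatorname{Ann}\operatorname{Ann}\beta=R\beta$. ∎

Call $P(A,a,q)$ **reduced** if, for every $v\in\ker A$, we have $Bv=0$ and $q(tv)=q(0)$ in $\mathcal Q_1$.

**Proposition 4.3.** *Every effect equals $\langle0\rangle$ or a reduced path sum.*

*Proof.* By Lemma 3.5, it suffices to treat $P=P(A,a,q)$. Scalars in $\Gamma$ can be absorbed into $q$, so we may work up to $\approx$. We induct on the length of $\operatorname{im}B$.

Suppose that some $v\in\ker A$ has $Bv\neq0$. Apply Lemma 4.2, and then apply Proposition 4.1 to the bracket $[v\cdot By=c]$. Either $P=\langle0\rangle$, or
$$P\approx P\big(AN,\ Ay_0+a,\ q(y_0+Nt)\big),\qquad\text{where }\operatorname{im}N=\{y:v\cdot By=0\}.$$
The new Hessian is $N^TBN$, whose image is a quotient of $B(\operatorname{im}N)$. The functional $v\cdot(-)$ vanishes on $B(\operatorname{im}N)$ but not on $\operatorname{im}B$. So the length has dropped, and the induction hypothesis applies.

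Suppose instead that $Bv=0$ for all $v\in\ker A$. For each such $v$, we have $q(tv)=q(0)\chi(-ct)$ for some $c$, and Lemma 4.2 gives $P\approx[0=c]\,P$. If some such $c$ is nonzero, then $P=\langle0\rangle$. Otherwise $P$ is reduced. ∎

Let $P=P(A,a,q)$ be reduced. In the quantum case, (3) shows that $q$ is invariant under translation by $\ker A$. Hence $[\![P]\!]$ vanishes outside $a+\operatorname{im}A$, and

$$[\![P]\!](Ay+a)=|\ker A|\;q(y).\tag{7}$$

In the relational case,

$$[\![P]\!]=\{(Ay+a,z):A^Tz=\nabla q(y)\}.\tag{8}$$

Here $\nabla q(y)$ depends only on $Ay$, and it lies in $(\ker A)^\perp=\operatorname{im}A^T$. So every point of $a+\operatorname{im}A$ occurs as a position. In both cases $[\![P]\!]$ is nonzero and determines the coset $a+\operatorname{im}A$.

**Theorem 4.4 (Completeness).** *In both cases, two diagrams with the same interpretation are equal in $\mathsf T$.*

*Proof.* We may assume that the diagrams are effects. If their interpretation is zero or empty, then both equal $\langle0\rangle$ by Proposition 4.3. Otherwise they equal reduced path sums $P=P(A,a,q)$ and $P'=P(A',a',q')$ with $a+\operatorname{im}A=a'+\operatorname{im}A'$.

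Choose $y_0,C,C'$ with $a'=a+Ay_0$, $A'=AC$ and $A=A'C'$. Put
$$f(y,y')=y+Cy'+y_0,\qquad f'(y,y')=C'y+y',\qquad\tilde A=(A\mid A').$$
Both $Af+a$ and $A'f'+a'$ equal $Ay+A'y'+a'$. So (5) gives
$$P\approx P(\tilde A,a',q\circ f),\qquad P'\approx P(\tilde A,a',q'\circ f').$$

We claim that $q\circ f$ and $q'\circ f'$ agree up to a factor in $\Gamma$.

In the quantum case, (7) shows that both are proportional to $(y,y')\mapsto[\![P]\!](Ay+A'y'+a')$. Both take values in $\Gamma$, so their ratio lies in $\Gamma$.

In the relational case, fix $(y,y')$ and choose $z$ with $(Ay+A'y'+a',z)\in[\![P]\!]=[\![P']\!]$. By (8), $\nabla q(f(y,y'))=A^Tz$. Hence
$$\nabla(q\circ f)(y,y')=(I\mid C)^TA^Tz=\tilde A^Tz.$$
In the same way, $\nabla(q'\circ f')(y,y')=(C'\mid I)^TA'^Tz=\tilde A^Tz$. This proves the claim.

Thus $P=\langle\lambda\rangle P'$ in $\mathsf T$ for some $\lambda\in\Gamma$. Since $[\![P]\!]=[\![P']\!]$ is nonzero, soundness gives $\lambda=1$. ∎

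**Proposition 4.5.** *If $s_{\mathfrak m}\in\mathfrak m$, then $(\mathrm A_{\mathfrak m})$ does not follow from the other equations, in either case.*

*Proof.* Define a second interpretation $J$ of diagrams as linear relations over the field $R/\mathfrak m$. Use the relational interpretation, with coefficients reduced modulo $\mathfrak m$ and with three changes:

- the constant $1$ is sent to the constant $0$;
- $\langle\varphi\rangle$ is sent to the graph of $x\mapsto\beta x$;
- every scalar is sent to the nonempty relation.

All closed diagrams are nonempty under $J$, so (S), (G) and the second part of (P2) hold. Both sides of the second part of (H2) become $1$. The equations of $\mathsf f_R$, the remaining phase equations and (F) hold by Lemma 3.2 for $R/\mathfrak m$.

For $\mathfrak m'\neq\mathfrak m$, we have $s_{\mathfrak m'}\in\mathfrak m$, while some entry of $\mu_{\mathfrak m'}$ lies outside $\mathfrak m$. So both sides of $(\mathrm A_{\mathfrak m'})$ become $1$. The two sides of $(\mathrm A_{\mathfrak m})$ become $1$ and $[x=0]$, which differ.

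A derivation of $(\mathrm A_{\mathfrak m})$ from the other equations would therefore have to use (Z). But every diagram in such a derivation has nonzero standard interpretation, so none contains $\langle0\rangle$. ∎

### 4.1 Affine Lagrangian relations

**Theorem 4.6.** *Over a quasi-Frobenius ring $R$, affine Lagrangian relations form a prop $\mathsf{AffLagRel}_R$ under relational composition and direct sum. The interpretation is an isomorphism $\mathsf{alr}_R\cong\mathsf{AffLagRel}_R$.*

*Proof.* By Theorem 4.4, it remains to identify the image of the interpretation. Bending negates the output momenta, so it matches affine Lagrangian relations with affine Lagrangian effects. The empty effect is $[\![\langle0\rangle]\!]$.

For a reduced path sum, (8) is a coset of $L=\{(Ay,z):A^Tz=By\}$. This submodule is isotropic because $B$ is symmetric. Let $(x,z)$ be $\omega$-orthogonal to $L$. Since $L\supseteq0\oplus\ker A^T$, we have $x=Ay$ for some $y$. For every $y'$ there is $z'$ with $A^Tz'=By'$, and then
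$$0=Ay\cdot z'-z\cdot Ay'=(By-A^Tz)\cdot y'.$$
So $(x,z)\in L$, and $L$ is Lagrangian.

Conversely, consider a coset $(a,z_0)+L$ with $L$ Lagrangian. Choosing generators, write $L=\{(Ay,Zy)\}$ for matrices $A$ and $Z$. Isotropy says that $B=A^TZ$ is symmetric. Define $q$ by $\nabla q(y)=By+A^Tz_0$. Since $B=Z^TA$, the path sum $P(A,a,q)$ is reduced. By (8), its interpretation contains $(a,z_0)+L$. Nested Lagrangian submodules are equal, so the two cosets coincide. ∎

The doubling theorem of [1] extends as well. The **double** of a submodule $V\subseteq R^n\oplus R^m$ relates $(x,z)$ to $(x',z')$ when $(x,x')\in V$ and $z\cdot v=z'\cdot v'$ for all $(v,v')\in V$. The **discard** $d_a$ is the effect $\{(x,z):z+ax=0\}$.

**Corollary 4.7.** *Lagrangian relations over $R$ are generated by doubles and the discards $d_a$. If every element of $R$ is a sum of squares, as in $\mathbb Z/d$, then $d_1$ is the only discard needed.*

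*Proof.* Doubles are Lagrangian by Lemma 1.2, and they include the white spiders and the lifts of linear maps. For a linear Lagrangian effect, the preceding proof gives a path sum with $a=z_0=0$. This uses only such doubles, $h$, and the phases $d_a$. Now $h(x,y)=d_{-1}(x+y)\,d_1(x)\,d_1(y)$. Finally, $d_a(x)=\prod_id_1(a_ix)$ when $a=\sum_ia_i^2$. ∎

### 4.2 Stabilizer circuits and the toy model

From now on, $R$ is finite.

**Definition 4.8.** Let $\mathsf{Stab}_R$ be the prop of complex matrices generated by the scalars in $\Gamma$, by $|0\rangle$ and $\langle0|$, and by the gates
$$X|x\rangle=|x+1\rangle,\qquad C_a|x,y\rangle=|x,y+ax\rangle,$$
$$S_\varphi|x\rangle=\varphi(x)|x\rangle,\qquad F|x\rangle=|R|^{-1/2}\sum_y\chi(xy)|y\rangle.$$

For $R=\mathbb Z/d$, take $\chi(x)=e^{2\pi ix/d}$ and $\tau=-e^{\pi i/d}$. Then $\Phi$ consists of the functions $\tau^{bx^2}\chi(cx)$ with $b,c\in\mathbb Z$. For every $d\geq2$, these gates generate the Clifford group up to global phase [10, 22]. So $\mathsf{Stab}_{\mathbb Z/d}$ is the usual prop of postselected stabilizer circuits.

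The maximal ideals of $\mathbb Z/d$ are $(p)$ for primes $p\mid d$. Taking $s_{(p)}=d/p$ and $\mu_{(p)}=p$ gives the equation in the introduction. Proposition 4.5 applies exactly when $p^2\mid d$.

**Theorem 4.9.** *The interpretation is an isomorphism $\mathsf{zx}_R\cong\mathsf{Stab}_R$. For $\Gamma=\Gamma_0$, this gives a finite presentation. In particular, stabilizer circuits with exact scalars have a finite complete equational theory in every dimension $d\ge2$.*

*Proof.* Faithfulness is Theorem 4.4. The maps $X$, $C_a$ and $|0\rangle$ are affine, and $\langle0|$ is $[x=0]$. The gate $S_\varphi$ copies its input and applies $\langle\varphi\rangle$ to one copy. The gate $F$ is $|R|^{-1/2}h$ with one wire bent. So the image contains $\mathsf{Stab}_R$.

Conversely, each generator lies in $\mathsf{Stab}_R$:

- The white unit is $\sqrt{|R|}\,F|0\rangle$, and deletion is $\varepsilon=\sqrt{|R|}\,\langle0|F$.
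- Copying is $C_1(I\otimes|0\rangle)$, and white multiplication is $(I\otimes\langle0|)C_{-1}$.
- Addition is $(\varepsilon\otimes I)C_1$, and multiplication by $a$ is $(\varepsilon\otimes I)C_a(I\otimes|0\rangle)$.
- The constants are $|0\rangle$ and $X|0\rangle$, and the zero scalar is $\langle0|X|0\rangle$.
- The effect $\langle\varphi\rangle$ is $\varepsilon S_\varphi$, and $h$ is the white cap composed with $\sqrt{|R|}\,F\otimes I$.

Only the scalar generators and (S) form infinite families. Since $\Gamma_0$ is a finitely generated abelian group, they can be replaced by a finite presentation of the monoid $\Gamma_0\cup\{0\}$. ∎

Let $\overline{\mathsf{Stab}}_R$ be $\mathsf{Stab}_R$ for $\Gamma=\mathbb C^\times$, modulo nonzero scalars. For prime $d$, Comfort and Kissinger take $\mathsf{AffLagRel}_{\mathbb Z/d}$ as the definition of Spekkens' toy model. We can now determine exactly when their equivalence holds.

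**Theorem 4.10.** *If $|R|$ is odd, then $\overline{\mathsf{Stab}}_R\cong\mathsf{AffLagRel}_R$ as props. If $|R|$ is even, there is no faithful strong symmetric monoidal functor from $\overline{\mathsf{Stab}}_R$ to the category $(\mathsf{Rel},\times)$ of sets and relations. In particular, the two props are then inequivalent.*

*Proof.* Let $|R|$ be odd. Each quantum phase in $\Phi$ is uniquely of the form $\chi(\beta t^2/2+ct)$. Send it to the relational phase with gradient $\beta t+c$. This is a group isomorphism. It preserves Hessians, substitution of $at$, and the phases named in (H2). By Lemma 2.5, the Gauss sum is nonzero on either side exactly when $c\operatorname{Ann}\beta=0$.

Imposing $\langle\lambda\rangle=1$ for all $\lambda\neq0$ therefore turns the presentation $\mathsf{zx}_R$ into $\mathsf{alr}_R$. The isomorphism follows from Theorems 4.6 and 4.9.

Let $|R|$ be even, so that its characteristic $k$ is even. Choose $\beta$ with $\chi(\tfrac k2\beta)\neq1$. This value squares to $1$, so it is $-1$. The symmetric cocycle $\chi(\beta xy)$ is a coboundary, because $\mathbb C^\times$ is divisible. Hence some $\varphi\in\Phi$ has Hessian $\beta$, and by Lemma 2.5 we may assume that $g(\varphi)\neq0$.

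The phase $\varphi^k$ has Hessian $k\beta=0$, so it is a character. It is nontrivial, since
$$1=\varphi(k\cdot1)=\varphi(1)^k\,\chi(\beta)^{k(k-1)/2}=-\varphi(1)^k.$$
Thus $\operatorname{tr}S_\varphi\neq0$, while $\operatorname{tr}S_\varphi^k=0$.

A strong symmetric monoidal functor $U$ into $\mathsf{Rel}$ preserves traces. The trace of a relation is nonempty exactly when the relation relates some point to itself. Since $\operatorname{tr}S_\varphi=1$ in $\overline{\mathsf{Stab}}_R$, the relation $U(S_\varphi)$ has such a point, and so does its $k$-th power. Hence $U(0)=U(1)$, and $U$ is not faithful. The last claim follows because $\mathsf{AffLagRel}_R$ embeds in $\mathsf{Rel}$. ∎

## 5. Further work

Over fields, adding quantum discarding yields affine coisotropic relations, and a complete calculus for them is known [2]. We have not treated this extension over rings. It would also be useful to allow wires of different dimensions, and to axiomatize unitary Clifford circuits in composite dimension, extending [7]. Finally, apart from Proposition 4.5, we make no claim of minimality. It seems likely that only a few instances of (G) are needed.
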